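\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\def \C {\mathbb{C}}
\def \bbH {\mathbb{H}}
\def \T {\mathbb{T}}
\def \Z {\mathbb{Z}}
\def \CG {\mathcal{G}}
\def \CS {\mathcal{S}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Pairing off monopoles]{Pairing off monopoles when the first
Chern class vanishes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Bauer's theorem that a closed, almost
complex $4$-manifold with $c_1=0$ and $b_2^+\geq 4$ has even
Seiberg-Witten invariant. After an explicit homotopy, given by
quaternion multiplication, the solutions come in pairs.
\end{abstract}
\maketitle

\section{Introduction}

Among compact complex surfaces with vanishing first Chern class, tori
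and $K3$-surfaces have the largest value of $b_2^+$, namely $3$. Their
Seiberg-Witten invariants are odd. Bauer \cite{Bauer} showed that an odd
invariant forces the same bound on $b_2^+$ even if the complex structure
is not integrable. The purpose of this note is to derive his theorem
directly from the definition of the invariant as a count of solutions.

\begin{theorem}\label{main}
If a closed, connected, almost complex $4$-manifold $X$ satisfies
$c_1(X)=0$ and $b_2^+(X)\geq 4$, then its canonical spin$^c$-structure
has even Seiberg-Witten invariant.
\end{theorem}

There is no assumption on the first Betti number or on the signature.
The best known consequence is the following bound, due to Bauer and to
T.-J.~Li \cite{Li}.

\begin{corollary}
If the first Chern class of a closed, connected, symplectic $4$-manifold
is torsion, then $b_2^+\leq 3$.
\end{corollary}

To see this, pass to a finite cover on which the Chern class vanishes,
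which does not decrease $b_2^+$. If $b_2^+$ were at least $4$, the
invariant of the cover would be even by Theorem \ref{main}, and equal to
$\pm1$ by Taubes' theorem \cite{Taubes}.

Morgan and Szab\'o \cite{MorganSzabo} treated the case $b_1=0$. The
earlier proofs of the general case that I know all start from the
$Pin(2)$-equivariant finite dimensional approximation of the monopole
map \cite{Furuta}, \cite{BauerFuruta}, a map of sphere bundles over the
Picard torus. Bauer applies equivariant obstruction theory to it, and Li
analyzes the quaternionic bundles involved. Adachi \cite[\S5]{Adachi}
uses the determinant line bundle of its $K$-theoretic degree. The
shortest argument, and the closest to the present one, is Baraglia's
\cite[Thm.~3.6]{Baraglia}. He lets the perturbation run through a sphere
of harmonic forms, constructs a refined invariant from equivariant Thom
classes and push-forward maps, shows that it recovers the usual invariant
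modulo $2$, and then applies the relation $u^3=0$ in
$H^*(BPin(2);\Z/2)$. Adachi and Baraglia also treat moduli spaces of
positive dimension, which are not considered here.

The proof below needs no finite dimensional approximation, index bundle
or refined invariant, and no obstruction theory or equivariant
cohomology. Beyond the analysis that enters the definition of the
Seiberg-Witten invariant, it uses only general position and the homotopy
invariance of the degree modulo $2$.

Here is the idea. When $b_2^+\geq4$, the invariant is, modulo $2$, the
degree of a map $p:M\to S^3$, where $M$ is a closed $3$-manifold of
monopoles. Charge conjugation acts freely on $M$ and changes the sign of
$p$. The Hopf map provides a second map $h:M\to S^2\subset S^3$ which
changes sign. Now \emph{multiply the two maps as quaternions}. The
product $ph$ is homotopic to $p$, and the two signs cancel. So charge
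conjugation pairs off the points in each fiber of $ph$.

The use of an antipodally symmetric sphere of perturbations is taken from
Baraglia, and the use of the equivariant Hopf map from Bauer. The map $h$
is a geometric counterpart of the relation $u^3=0$, and the link between
such maps and the parity of degrees is familiar from Borsuk-Ulam theory,
see \cite[\S5]{MusinVolovikov}. What this note adds is the use of
quaternion multiplication, both to construct $M$ and to pair off the
solutions.

\section{Proof of the main theorem}

Let $S^3\subset\bbH$ be the group of unit quaternions, let
$\T=S^3\cap\C$, and let $Pin(2)=\T\cup j\T$. Write
$\varepsilon:Pin(2)\to\{\pm1\}$ for the homomorphism with kernel $\T$.

The determinant line bundle of the canonical spin$^c$-structure has Chern
class $c_1(X)=0$. It is therefore trivial, and the spin$^c$-structure is
induced by a spin structure. Choose a Riemannian metric. The spinor
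bundles $S^\pm$ are then bundles of left $\bbH$-modules of rank one. Both
the Dirac operator $D$ and Clifford multiplication by real forms are
$\bbH$-linear.

\begin{notation}
Fix an integer $k\geq5$ and a point $x_0\in X$.
\begin{enumerate}
\item Let $\Omega$ be the Hilbert space of real self-dual $2$-forms of
Sobolev class $L^2_{k-1}$. The Seiberg-Witten equations with perturbation
$\eta\in\Omega$ are
\[
D_a\phi:=D\phi+i\,a\cdot\phi=0,\qquad d^+a-q(\phi)=\eta .
\]
Here $a$ is a real $1$-form and $\phi$ is a section of $S^+$, both of
class $L^2_k$. The self-dual form $q(\phi)$ is defined by requiring that
$iq(\phi)$ act on $S^+$ as the trace-free part of $\phi\otimes\phi^*$.
\item The gauge group $\CG=L^2_{k+1}(X,\T)$ acts by
$u(a,\phi)=(a+iu^{-1}du,u\phi)$. Let $\CG_0$ be the subgroup defined by
$u(x_0)=1$. Put
\[
\CS=\{(a,\phi)\mid D_a\phi=0,\ \phi\not\equiv0\},\qquad
\tilde Z=\CS/\CG_0,\qquad Z=\CS/\CG=\tilde Z/\T,
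\]
and define $\mu:Z\to\Omega$ by $\mu[a,\phi]=d^+a-q(\phi)$.
\end{enumerate}
\end{notation}

The graph of $\mu$ is the usual parametrized moduli space of irreducible
solutions. We quote three facts from the construction of the
Seiberg-Witten invariant, see \cite[Chs.~4--6]{Morgan} or
\cite[Ch.~2]{Nicolaescu}. None of them involves the quaternionic
structure.

\begin{itemize}
\item[(A)] The space $Z$ is a second countable Hilbert manifold, and
$\tilde Z\to Z$ is a smooth principal $\T$-bundle. The map $\mu$ is
smooth and Fredholm of index $\frac14(c_1^2-2\chi(X)-3\sign(X))$. This
number is zero for the canonical spin$^c$-structure of any closed almost
complex $4$-manifold.
\item[(B)] If $K\subset\Omega$ is compact and disjoint from $\im d^+$,
then $\mu^{-1}(K)$ is compact.
\item[(C)] If $b_2^+(X)\geq2$ and $\eta\notin\im d^+$ is a regular value
of $\mu$, then the Seiberg-Witten invariant is the number of points of
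$\mu^{-1}(\eta)$, counted with signs.
\end{itemize}

Fact (B) is the compactness theorem, the condition on $K$ excluding
solutions with $\phi\equiv0$. It is often stated for a single
perturbation, but the proof is the same. The a priori $L^2_k$-bound on
suitably gauged solutions is uniform for bounded $\eta$ (see
\cite[\S3]{BauerFuruta}). If the perturbations converge, Rellich's lemma
and the elliptic estimate then give a convergent subsequence of
solutions.

We let quaternions act on both the source and the target of $\mu$.

\begin{lemma}\label{actions}\leavevmode
\begin{enumerate}
\item The formula $g(a,\phi)=(\varepsilon(g)a,g\phi)$ defines a smooth,
free action of $Pin(2)$ on $\tilde Z$. The induced involution $j$ of $Z$
satisfies $\mu(jz)=-\mu(z)$.
\item If $b_2^+(X)\geq4$, then the real vector space structure of
$\Omega$ extends to a continuous left $\bbH$-module structure, for which
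some nonempty, open, $S^3$-invariant subset $\Omega'$ is disjoint from
$\im d^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) From $ij=-ji$ we get $D_{-a}(j\phi)=jD_a\phi$, so the formula defines
a smooth action on $\CS$. Since $j\circ u=\bar u\circ j$ for $u\in\CG$,
the action descends to $\tilde Z$. The subgroup $\T$ acts freely by (A).
If an element of $j\T$ fixed the class of $(a,\phi)$, we would have
$(j-u)\phi=0$ for a complex valued function $u$. But the quaternion
$j-u(x)$ is never zero, and $\phi\not\equiv0$. So the action is free.

At each point of $X$, the spinors $\phi$ and $j\phi$ are orthogonal and
of equal length in a Hermitian plane. Hence
$\phi\otimes\phi^*+j\phi\otimes(j\phi)^*=|\phi|^2\,\mathrm{id}$. Taking
trace-free parts gives $q(j\phi)=-q(\phi)$, and so $\mu(jz)=-\mu(z)$.

(2) Let $E$ be a $4$-dimensional space of self-dual harmonic forms, and
let $E^\perp$ be its $L^2$-orthogonal complement in $\Omega$. This is a
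closed subspace, and it contains $\im d^+$ by Stokes' theorem. Choose any
isomorphisms of real Hilbert spaces $E\cong\bbH$ and
$E^\perp\cong\ell^2(\bbH)$. They make $\Omega=E\oplus E^\perp$ an
$\bbH$-module, and we take $\Omega'=\Omega\setminus E^\perp$.
\end{proof}

The next lemma contains the pairing. Its manifolds need not be connected
or orientable.

\begin{lemma}\label{pairing}
Let $Pin(2)$ act smoothly and freely on a closed $4$-manifold $P$, and
put $M=P/\T$. If a smooth map $p:M\to S^3$ satisfies $p(jm)=-p(m)$ for
all $m\in M$, then every regular value of $p$ has an even number of
preimages.
\end{lemma}

\begin{proof}
Let $Pin(2)$ act on $\bbH$ by left multiplication. The vector bundle
$(P\times\bbH)/Pin(2)$ has real rank $4$, and its base $P/Pin(2)$ has
dimension $3$. A generic section therefore has no zeros. Normalizing it,
we obtain a smooth map $s:P\to S^3$ with $s(gy)=g\,s(y)$ for all
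$g\in Pin(2)$. For $m\in M$ represented by $y\in P$, set
\[
p_t(m)=p(m)\,\overline{s(y)}\,e^{it}\,s(y),\qquad 0\leq t\leq\pi/2 .
\]
This does not depend on the choice of $y$, because $\T$ commutes with
$e^{it}$. So $p_t:M\to S^3$ is a smooth homotopy from $p_0=p$ to
$p_{\pi/2}=ph$, where $h=\bar s\,i\,s$ is the composite of $s$ with the
Hopf map.

Since $j^{-1}ij=-i$, we have $h(jm)=-h(m)$, and therefore
$p_{\pi/2}(jm)=p_{\pi/2}(m)$. The involution $j$ has no fixed points on
$M$, so each regular fiber of $p_{\pi/2}$ has an even number of points.
The same holds for $p$, because the parity of a regular fiber depends
only on the homotopy class of the map \cite[\S4]{Milnor}.
\end{proof}

It remains to exhibit the Seiberg-Witten moduli space as a regular fiber
of such a map $p$.

\begin{proof}[Proof of Theorem \ref{main}]
Give $\Omega$ the module structure of Lemma \ref{actions}(2) and consider
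\[
F:Z\times S^3\to\Omega,\qquad F(z,v)=v\,\mu(z).
\]
By (A), this is a smooth Fredholm map of index $3$. By the Sard-Smale
theorem \cite{Smale}, the regular values of $\mu$ and those of $F$ form
residual subsets of $\Omega$. Choose a common regular value $\eta$ in the
open set $\Omega'$. Then $M=F^{-1}(\eta)$ is a $3$-manifold without
boundary. It is a closed subset of $\mu^{-1}(S^3\eta)\times S^3$, and
$S^3\eta\subset\Omega'$, so $M$ is compact by (B).

Let $P\subset\tilde Z\times S^3$ be the preimage of $M$, a principal
$\T$-bundle over $M$. Lemma \ref{actions}(1) gives $F(jz,-v)=F(z,v)$, so
the free $Pin(2)$-action $g(\tilde z,v)=(g\tilde z,\varepsilon(g)v)$
preserves $P$. The projection
\[
p:M\to S^3,\qquad p(z,v)=v,
\]
satisfies $p\circ j=-p$, and its fiber over $1$ is
$\mu^{-1}(\eta)\times\{1\}$. At a point $(z,1)$ of this fiber,
\[
T_{(z,1)}M=\{(\dot z,\dot v)\in T_zZ\oplus T_1S^3\mid
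d\mu_z(\dot z)+\dot v\,\eta=0\}.
\]
As $d\mu_z$ is onto, every $\dot v$ occurs, so $1$ is a regular value of
$p$. By Lemma \ref{pairing}, the set $\mu^{-1}(\eta)$ has an even number
of points. By (C), the Seiberg-Witten invariant is even.
\end{proof}

\end{document}
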